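\documentclass[a4paper,UKenglish]{scrarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true, linkcolor=black, citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]

\DeclareMathOperator{\tww}{\mathbf{tww}}

\title{Bounding twin-width for planar graphs by walking around a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacob and Pilipczuk showed that planar graphs have twin-width at most $183$. We give a short proof of their theorem, in which the contraction sequence is read off from a sorted list of the positions of a walk around a BFS tree. No triangulation, recursive decomposition or inductive invariant is needed. The proof recovers the following known strengthenings:
\begin{itemize}
	\item $\tww(G)\leq 11$ for a planar graph $G$, starting from any BFS tree,
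	\item $\tww(G)\leq 9$ for a planar graph $G$, and $\tww(G)\leq 6$ if $G$ is also bipartite, starting from a suitable one.
\end{itemize}

Planarity is used once, to see that the edges form non-crossing arcs over the walk.
\end{abstract}

\section{Introduction}

Twin-width, due to Bonnet, Kim, Thomass\'e, and Watrigant~\cite{BKTW}, measures how well the vertices of a graph can be merged, two groups at a time, so that each group is always complete or anticomplete to all but a few others. Planar graphs were known from the outset to have bounded twin-width, but with a huge constant. The first reasonable bounds were $183$, by Jacob and Pilipczuk~\cite{JP}, and $583$, by Bonnet, Kwon, and Wood~\cite{BKW}. Both combine the product structure of planar graphs~\cite{DJMMUW} with estimates on neighbourhood complexity. The bound was then lowered to $37$~\cite{BDHK}, to $9$~\cite{Hli9}, and to $8$~\cite{HJ}, and there is a planar graph of twin-width~$7$~\cite{KL}.

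The simplest earlier proof that we know of is Hlin\v{e}n\'y's proof of the bound $11$~\cite{Hli11}. It extends the graph to a triangulation and maintains a $2$-connected plane skeleton, with the other vertices assigned to its faces, subject to a four-part invariant. A separate lemma finds a fundamental cycle enclosing exactly one leaf of a BFS tree of the skeleton. An induction then checks that the invariant survives each reduction of the skeleton and each contraction.

We obtain the same bound, and hence the theorem of Jacob and Pilipczuk, without these steps. Walking around a BFS tree turns the vertices into intervals of a line and the edges into non-crossing arcs over it. We put a wall at each position of the line, and remove the walls in decreasing order of the number of arcs passing over them. At any moment, we group the vertices that belong to the same layer and lie between the same two consecutive walls. Two claims of a few lines each bound the red degree. The proof is complete at the end of Section~\ref{sec:planar}. In Section~\ref{sec:left} we show that the same two claims also give the bounds of~\cite{Hli9}, namely $9$ for planar graphs and $6$ for bipartite planar graphs.

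Several ingredients come from earlier work. Contracting within BFS layers already appears in~\cite{JP}. From~\cite{Hli9,Hli11} we take the ideas of keeping one part per layer between two vertical paths, of merging two such regions from the deepest layer upwards, and of confining the red edges of a vertex to two regions. The tree and the order of contractions in Section~\ref{sec:left} follow~\cite{Hli9}. Encoding a plane graph by a walk around a spanning tree is classical, see for instance~\cite{Mullin,FFRRMT}. Our contribution is the sorting rule, together with the explicit description of all the partitions by intervals, which replaces the recursion.

\section{Preliminaries}

Graphs are finite and simple. We write $[a,b]$ and $(a,b)$ for closed and open intervals of integers.

We use the definition of twin-width by partitions~\cite{BKTW}. Two distinct parts of a partition of $V(G)$ are \emph{red neighbours} if there is both an edge and a non-edge of $G$ between them. The \emph{red degree} of a part is its number of red neighbours. A \emph{contraction} replaces two parts by their union. The \emph{twin-width} $\tww(G)$ is the least $d$ such that some sequence of contractions leads from the partition into singletons to $\{V(G)\}$, with all red degrees at most $d$ throughout. Connected components can be contracted one after another and merged at the end, so it is enough to consider connected graphs.

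Let $G$ be a connected graph embedded in the sphere, and fix a vertex $r$. The \emph{layer} $L_i$ is the set of vertices at distance $i$ from $r$. Every edge lies within a layer or joins consecutive layers. A \emph{BFS tree} is a spanning tree $T$ rooted at $r$ in which every vertex of $L_i$, $i\geq 1$, has its parent in $L_{i-1}$.

Thicken $T$ to a closed disc $D$, so thin that each edge outside $T$ meets $D$ only in a short segment at either end. Following the boundary of $D$ once, starting next to $r$, we pass along each edge of $T$ twice and obtain a walk $r=w_1,w_2,\dots,w_m=r$, called a \emph{contour walk}. For a vertex $v$, let $I(v)\subseteq[1,m]$ be the interval from the first to the last position $x$ with $w_x=v$. A contour walk is a depth-first traversal of $T$: the positions in $I(v)$ are exactly those occupied by $v$ and its descendants. Hence:
\begin{itemize}
	\item distinct vertices of the same layer have disjoint intervals,
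	\item if $I(u)\subsetneq I(v)$, then $u$ is a strict descendant of $v$.
\end{itemize}

An \emph{arc} is a pair of positions. It \emph{passes over} the positions strictly between its two ends. Two arcs \emph{cross} if they can be written $\{x,y\}$ and $\{x',y'\}$ with $x<x'<y<y'$.

\begin{lemma}\label{lem:arcs}
	One can assign to each edge $uv$ of $G$ an arc $\{x,y\}$ with $x\in I(u)$ and $y\in I(v)$, so that no two of these arcs cross.
\end{lemma}

\begin{proof}
	An edge of $T$ is $w_xw_{x+1}$ for some $x$. It gets the arc $\{x,x+1\}$, which crosses nothing. Any other edge $uv$ meets the boundary of $D$ once during a visit to $u$ and once during a visit to $v$, and it gets the positions of these visits. Outside $D$, these edges are disjoint curves in the complementary disc, so the ends of two of them cannot alternate along its boundary.
\end{proof}

\section{Twin-width of planar graphs}\label{sec:planar}

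\begin{theorem}\label{thm:main}
	Every planar graph $G$ satisfies $\tww(G)\leq 11$.
\end{theorem}

Assume that $G$ is connected, and fix a BFS tree, a contour walk, and arcs as in Lemma~\ref{lem:arcs}. Let $h(x)$ be the number of edges whose arc passes over position $x$. Put a \emph{wall} at each of $0,1,\dots,m+1$, and then remove the walls $1,\dots,m$ one at a time, \emph{in decreasing order of $h$}, breaking ties arbitrarily.

At any moment, a \emph{gap} is the open interval $(a,b)$ between two consecutive walls $a<b$. Its \emph{blocks} are the sets
\[
	X_i(a,b)=\{v\in L_i : I(v)\subseteq(a,b)\}.
\]
A wall \emph{pins} the vertices whose interval contains it, so it pins at most one vertex per layer. A vertex lies in a block exactly when it is not pinned. Thus the walls define a partition of $V(G)$, whose parts are the nonempty blocks and the singletons of pinned vertices. Our contraction sequence will go through these partitions. The following two claims hold at every moment.

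\begin{claim}\label{claim:block}
	If $(a,b)$ is a gap, $uv$ is an edge, and $I(u)\subseteq(a,b)$, then $I(v)$ meets $[a,b]$. Hence every neighbour of a vertex of $X_i(a,b)$ either belongs to $X_{i-1}(a,b)\cup X_i(a,b)\cup X_{i+1}(a,b)$, or is one of the at most six vertices of $L_{i-1}\cup L_i\cup L_{i+1}$ pinned by $a$ or $b$.
\end{claim}

\begin{proof}
	Let $\{x,y\}$ be the arc of $uv$, with $x\in I(u)$ and $y\in I(v)$, and let $z$ be any position strictly between $x$ and $y$. Every arc passing over $x$ also passes over $z$, since otherwise it would cross $\{x,y\}$. In addition, $\{x,y\}$ passes over $z$ and not over $x$. So $h(z)>h(x)$. The wall at $x$ has been removed, and therefore so has the wall at $z$. Thus no wall is strictly between $x$ and $y$, and $y\in[a,b]$. The second statement follows because an interval meeting $[a,b]$ contains $a$, contains $b$, or lies in $(a,b)$.
\end{proof}

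\begin{claim}\label{claim:vertex}
	For every vertex $v$, at most two gaps have a block that contains both a neighbour and a non-neighbour of $v$.
\end{claim}

\begin{proof}
	Let $X_i(a,b)$ be such a block, and write $I(v)=[s,t]$. By Claim~\ref{claim:block}, $[s,t]$ meets $[a,b]$. Suppose that $[a,b]\subseteq[s,t]$. Then the block consists of strict descendants of $v$, all in the same layer. One of them is adjacent to $v$, so they are all children of $v$, and none is a non-neighbour, a contradiction. Hence $a<s\leq b$ or $a\leq t<b$, and each of these conditions holds for only one gap.
\end{proof}

\begin{figure}[t]
	\centering
	\begin{tikzpicture}[xscale=0.95,yscale=0.6]
		\foreach \x/\n in {1.5/a,10.5/b}
			\draw (\x,-3.5) -- (\x,0.6) node[above] {$\n$};
		\draw[dashed] (6,-3.5) -- (6,0.6) node[above] {$c$};
		\foreach \s/\e/\y in {0/12/0,0.3/2.6/1,9.4/11.7/1,0.7/1.9/2,10.1/11.3/2,1.2/1.75/3,10.25/10.9/3}
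			\draw[line width=2pt] (\s,-\y) -- (\e,-\y);
		\foreach \s/\e/\y in {2.9/3.7/1,3.9/4.5/1,2.15/2.45/2,3.05/3.55/2,4.95/5.25/2,3.2/3.4/3}
			\draw[line width=2pt,blue] (\s,-\y) -- (\e,-\y);
		\foreach \s/\e/\y in {4.8/7.2/1,5.55/6.45/2,5.8/6.2/3}
			\draw[line width=2pt,orange] (\s,-\y) -- (\e,-\y);
		\foreach \s/\e/\y in {7.5/9.1/1,6.75/7.05/2,7.7/8.9/2,9.55/9.85/2,7.9/8.2/3,8.4/8.7/3}
			\draw[line width=2pt,teal] (\s,-\y) -- (\e,-\y);
		\foreach \y in {0,1,2,3} \node at (-0.7,-\y) {$L_{\y}$};
		\node[blue] at (3.6,-4.1) {$A_i$};
		\node[orange] at (6,-4.1) {$Q_i$};
		\node[teal] at (8.3,-4.1) {$B_i$};
	\end{tikzpicture}
	\caption{Removing the wall $c$. The black intervals stay pinned.}
	\label{fig:walls}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	At the start every vertex is pinned, so all parts are singletons. At the end the only gap is $(0,m+1)$, so the parts are the layers. From there we contract $L_0$ with $L_1$, the result with $L_2$, and so on, with red degree at most $2$. It remains to handle the removal of one wall $c$.

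	Let $\mathcal{P}$ be the partition before the removal, and let $(a,b)$ be the gap that the removal creates, see Figure~\ref{fig:walls}. Each new block $X_i:=X_i(a,b)$ is the union of
	\[
		A_i:=X_i(a,c),\qquad Q_i:=\{v\in X_i : c\in I(v)\},\qquad B_i:=X_i(c,b).
	\]
	Each of these sets is empty or a part of $\mathcal{P}$, we have $|Q_i|\leq1$, and no other part changes. For decreasing $i$, we contract $Q_i$ with $B_i$ and then the result with $A_i$, skipping contractions with an empty set. Consider a part $Y\subseteq L_i$ at any point of this procedure.
	\begin{itemize}
		\item Suppose that $Y=\{v\}$. A red neighbour of $Y$ contains both a neighbour and a non-neighbour of $v$, so it is a non-singleton part inside a block. By Claim~\ref{claim:vertex}, applied after the removal of $c$, this block belongs to one of two gaps. A block of $(a,b)$ contains at most two non-singleton parts, and a block of another gap at most one. So $Y$ has at most $3$ red neighbours in each of $L_{i-1},L_i,L_{i+1}$, and at most $9$ in total.

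		\item Suppose that $Y$ is a block of $\mathcal{P}$. By Claim~\ref{claim:block}, applied before the removal of $c$, it has edges to at most $2+6=8$ other parts of $\mathcal{P}$. Contracting other parts does not increase this number.

		\item Otherwise $Y$ was created by the procedure, and $Y\subseteq X_i$. By the order of the contractions, $X_{i+1}$, $X_i$, $X_{i-1}$ now consist of at most $1$, $2$, $3$ parts respectively, one of which is $Y$. By Claim~\ref{claim:block}, $Y$ has edges to at most $5+6=11$ other parts.
	\end{itemize}
	In every case the red degree of $Y$ is at most $11$.
\end{proof}

\section{Left-aligned trees and bipartite planar graphs}\label{sec:left}

Only the last of the three cases above exceeds $9$. It improves when $T$ is a \emph{left-aligned} BFS tree of Hlin\v{e}n\'y~\cite{Hli9}, whose construction we recall in the proof.

\begin{theorem}
	Every planar graph $G$ satisfies $\tww(G)\leq 9$. If $G$ is also bipartite, then $\tww(G)\leq 6$.
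\end{theorem}

\begin{proof}
	Assume that $G$ is connected. Run a depth-first search from $r$ that only advances from a layer to the next one. At each vertex, examine the edges in clockwise order, starting from the parent edge (from any edge at $r$). The search builds a BFS tree $T$ and traces a contour walk of $T$. When it examines an edge from $u\in L_i$ to $v\in L_{i+1}$, either $v$ becomes a child of $u$, or $v$ was visited before. In the latter case $v$ has been left for good, as it is not an ancestor of $u$. Therefore
	\begin{equation}\label{eq:left}
		\max I(v)<\max I(u)\qquad\text{for every edge $uv$ with $u\in L_i$ and $v\in L_{i+1}$.}
	\end{equation}

	We follow the proof of Theorem~\ref{thm:main}, but handle the removal of $c$ in two passes, each for decreasing $i$. The first pass contracts every $Q_i$ with $B_i$, and the second contracts every $Q_i\cup B_i$ with $A_i$. We count the red neighbours of a part $Y\subseteq L_i$ separately in $L_{i-1}$, $L_i$, $L_{i+1}$.

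	For a singleton or a block of $\mathcal{P}$, the earlier arguments give at most $3$, $3$, $3$. Any other part $Y$ was created by one of the passes and lies in $X_i$. By~\eqref{eq:left}, it has no edge to a vertex of $L_{i+1}$ pinned by $b$. We combine this with Claim~\ref{claim:block}.
	\begin{itemize}
		\item Suppose that $Y=Q_i\cup B_i$ was created by the first pass. Then $X_i$ and $X_{i+1}$ consist of at most two parts each. If $u\in L_{i-1}$ has a neighbour in $Y$, then $\max I(u)>c$ by~\eqref{eq:left}, so $I(u)$ meets $[c,b]$. Thus $u\in B_{i-1}$, or $I(u)$ contains $c$ or $b$. The counts are at most $3$, $3$, $3$.

		\item Suppose that $Y=X_i$ was created by the second pass. Then $X_{i-1}$ consists of at most two parts, and $X_{i+1}$ of at most one. The counts are at most $4$, $2$, $2$.
	\end{itemize}
	The sum is always at most $9$. If $G$ is bipartite, then no layer contains an edge, so the middle count is $0$ and the sum is at most $6$.
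\end{proof}

\section{Conclusion}

The embedding enters the proof of Theorem~\ref{thm:main} only through Lemma~\ref{lem:arcs}, and the sorting rule only through Claim~\ref{claim:block}. Any order that removes the walls under an arc before the walls at its ends would serve equally well.

Our argument stops one short of the bound $8$ of Hlin\v{e}n\'y and Jedelsk\'y~\cite{HJ}, whose recursion also contracts vertices from different layers. It would be interesting to know whether such contractions have an equally direct description by intervals.

\end{document}
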